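# Exact Criterion for Surface Melting with Layering Oscillations and Capillary Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density layering in a film of melt produces an oscillatory interaction between the solid–liquid and liquid–vapor interfaces. In the capillary-wave model with both interfaces fluctuating, we determine rigorously when an arbitrarily weak interaction of this kind prevents surface melting. There are two mechanisms. One works below an explicit threshold in the detuning between the layering period and the crystal interplanar spacing. The other is of second order in the layering amplitude, works at any detuning, and is missed by Gaussian averaging of the interaction. Matching bounds on the free energy show that there is no third mechanism and give the exact exponent of the binding energy.

---

As the melting temperature $T_m$ is approached, some crystal faces become covered by a film of melt whose thickness diverges. This is surface melting (SM). Other faces, notably the close-packed faces of metals, show non-melting (NM) [1]. In terms of the equilibrium solid–liquid (SL), liquid–vapor (LV) and solid–vapor (SV) free energies, the binding energy $\Delta\gamma=\gamma_{\rm SL}+\gamma_{\rm LV}-\gamma_{\rm SV}$ is zero for SM and positive for NM. Chernov and Mikheev [2] attributed NM to the minima of an oscillatory SL–LV interaction caused by layering, and argued that capillary waves can erase these minima (see also Ref. [3]). Tomagnini *et al.* [4] observed that a metal film carries two oscillations, one with the liquid period $2\pi/Q$ and one with the interplanar spacing $a$. Using a linear-response estimate, a one-dimensional model and simulations of Au, they concluded that tuning of the two periods favors NM, while detuning lets fluctuations restore SM. They gave no threshold, and their explanation remains qualitative in the later review [1]. Models with two fluctuating interfaces have since been developed for ice [5]. Fluctuations in such problems are usually treated by Gaussian averaging, as in the linear renormalization theory of wetting [6], or by approximate recursion relations [7].

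Here we obtain the threshold without approximating the fluctuations. Tuning turns out to decide between SM and NM only within a definite window of parameters. On one side of the window, weak layering never binds the interfaces. On the other side it always does, *however large the detuning and however small its amplitude*, so that the expected washing out fails.

The argument has three parts. We first define the model and state the criterion. We then prove binding by constructing trial states. Finally, we prove the opposite bounds by comparing the exact renormalization flow with a traveling-front equation.

Let $s$ and $h$ be the heights of the SL and LV interfaces, and put $\ell=h-s$ and $G=2\pi/a$. The liquid surface sends inward an oscillation ${\rm Re}\,e^{(\kappa+iQ)(z-h)}$. The laterally averaged perturbation due to the crystal is $\sum_n\varphi_n(z-s)e^{-inGz}$, with envelopes $\varphi_n$ attached to the SL interface. As in Ref. [4], the two interact through their overlap, whose $n$th term is proportional to $e^{-\kappa\ell}e^{-i(Q\ell+nGs)}$. This motivates the interaction

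$$
V=Be^{-\lambda\ell}+Y,\qquad Y=Ae^{-\kappa\ell}\sum_{n\in I}a_n\cos(Q\ell+nGs+\theta_n)\qquad(\ell\ge0),\tag{1}
$$

with $V=+\infty$ for $\ell<0$. The first term is the short-range repulsion. The set $I$ is any finite nonempty set of integers, the $\theta_n$ are arbitrary, and $B,\lambda,\kappa,Q,a_n>0$.

The heights live on a periodic square lattice with $N=L^2$ sites, $L$ even. In units of $k_BT$ the Hamiltonian is

$$
\mathcal H=\sum_{\langle xx'\rangle}\left[\frac{(s_x-s_{x'})^2}{4\pi g_S}+\frac{(h_x-h_{x'})^2}{4\pi g_V}\right]+\sum_x\,[V(s_x,h_x)+\tau\ell_x].\tag{2}
$$

Here $\tau\propto T_m-T$, $g_V=k_BT/2\pi\gamma_{\rm LV}$, and $g_S$ is defined likewise with the SL stiffness. A flat solid is the case $g_S=0$. The sum in (1) then collapses to one cosine, and we take $I=\{0\}$.

Set $g=g_S+g_V$ and $u=(g_Vs+g_Sh)/g$. The gradient energy separates into independent terms for $\ell$ and $u$, with parameters $g$ and $g_u=g_Sg_V/g$. The phase in (1) becomes $q_n\ell+nGu+\theta_n$, where $q_n=Q-nGg_S/g$. Define

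$$
\eta_n=gq_n^2+g_u(nG)^2=g_VQ^2+g_S(Q-nG)^2,\qquad \eta=\min_{n\in I}\eta_n .\tag{3}
$$

The detuning enters the criterion only through $\eta$.

Let $\mathcal Z(\bar\ell)$ be the average of $e^{-\sum_xV}$ over the free Gaussian fields, with mean thickness fixed at $\bar\ell$ and mean $\bar u$ uniform over one period $a$. Put

$$
\mathcal Z_\tau=\int_0^\infty e^{-N\tau\bar\ell}\mathcal Z(\bar\ell)\,d\bar\ell,\qquad F(\tau)=-\limsup_{L\to\infty}\frac{\ln\mathcal Z_\tau}{N},\qquad \Delta\gamma=-F(0^+).
$$

All bounds below hold equally with $\liminf$. Finally, let

$$
\mu=\min\Big(\lambda,\frac2{\sqrt g}\Big),\qquad v=\frac2\mu+\frac{g\mu}2,\qquad P(\sigma)=2-v\sigma+\frac{g\sigma^2}2=\frac g2(\mu-\sigma)\Big(\frac4{g\mu}-\sigma\Big).\tag{4}
$$

**Theorem.** *Fix all parameters except $A$.*

*(i) Non-melting. Suppose that $2\kappa<\mu$, or that $\kappa<\mu$ and $\eta<2P(\kappa)$. Then $\Delta\gamma>0$ for every $A\neq0$. As $A\to0$,*

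$$
\Delta\gamma=|A|^{2/\rho+o(1)},\qquad 
\rho=\begin{cases}P(\kappa)-\eta/2,&2\kappa\ge\mu,\\[2pt] \max\{P(\kappa)-\eta/2,\ P(2\kappa)/2\},&2\kappa<\mu.\end{cases}\tag{5}
$$

*(ii) Surface melting. Suppose that $2\kappa>\mu$, and that either $\kappa\ge\mu$ or $\eta>2P(\kappa)$. Then $\Delta\gamma=0$ for all sufficiently small $|A|$. Moreover, $\bar\ell=[v/2+o(1)]\ln(1/\tau)$ as $\tau\to0$, with probability tending to one in the limit $L\to\infty$, taken first.*

*(iii) Transition driven by detuning. Suppose that $\lambda<2/\sqrt g$ and $\lambda/2<\kappa<\lambda$, and let $a$ range over a compact interval. There are $c,C,A_0>0$, independent of $a$ and with $CA_0<1$, such that for $0<|A|\le A_0$ we have $\Delta\gamma=0$ if $\eta\ge2P(\kappa)$, and otherwise*

$$
(c|A|)^{2/\rho}\le\Delta\gamma\le(C|A|)^{2/\rho}.
$$

Parts (i) and (ii) cover all parameters except portions of the two boundaries $2\kappa=\mu$ and $\eta=2P(\kappa)$. In (iii), $\rho$ vanishes at the threshold, so the transition is of infinite order.

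The criterion has a simple meaning. On a lateral scale $e^t$, the thickness has variance $gt$ and the repulsion holds the interfaces a distance $vt$ apart. A term $e^{-\sigma\ell}$ then contributes $e^{P(\sigma)t}$ per correlation area. Fluctuations of the phase reduce $Y$ by a further factor $e^{-\eta t/2}$, which gives the condition $\eta<2P(\kappa)$. For a flat solid, this first-order competition is the mechanism of Refs. [2,3], and the growth law in (ii) at $A=0$ is that predicted by linear renormalization [6].

At second order, however, $Y$ generates an attraction proportional to $e^{-2\kappa\ell}$. This term does not oscillate and so escapes the reduction. An analogous variance-dominated regime is known for polymers with complex weights and for complex Gaussian multiplicative chaos [8].

We now prove the upper bounds on $F$. From here on, $c$ and $C$ denote positive constants independent of $L$, $t$, $\tau\le1$, and of $A$ in a bounded interval. We write $\rho_1=P(\kappa)-\eta/2$.

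To remove the hard wall, substitute $\ell_x\to\Phi(\ell_x)$ in $\mathcal Z_\tau$, where $\Phi(\ell)=\ell$ for $\ell\ge1$ and $\Phi(\ell)=e^{\ell-1}$ for $\ell<1$. This maps the real line onto $(0,\infty)$. Since $0<\Phi'\le1$, it does not increase the gradient energy. Its Jacobian adds $(1-\ell)_+$ to the potential.

Extend $Y$ to all real $\ell$ by formula (1). For $\kappa\le\mu$, checking $\ell\ge1$ and $\ell<1$ separately gives

$$
V(\Phi(\ell),u)+\tau\Phi(\ell)+(1-\ell)_+\ \le\ U(\ell,u):=Ce^{-\mu\ell}+Y(\ell,u)+\tau\ell .\tag{6}
$$

For $\kappa>\mu$ the same holds with $Y$ omitted from $U$. Thus $F$ is at most the free energy of the model with potential $U$ and no wall.

Apply the Gibbs–Bogoliubov inequality with independent Gaussian trial fields. Their nonzero modes have variances $2\pi g/(\omega_k+m^2)$ and $2\pi g_u/(\omega_k+m^2)$, where $\omega_k=4-2\cos k_1-2\cos k_2$. Their means are confined to windows of width $1/N$ around chosen values $H$ and $\bar u$, at a total entropy cost $O(\ln N)$.

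For $t\ge1$, choose $m$ so that the site variances tend to $gt$ and $g_ut$ as $L\to\infty$. Then $m\asymp e^{-t}$. The relative entropy per site of each field is

$$
\frac12\int\frac{d^2k}{(2\pi)^2}\left[\ln\Big(1+\frac{m^2}{\omega_k}\Big)-\frac{m^2}{\omega_k+m^2}\right]\le Cm^2\le Ce^{-2t},
$$

because its derivative with respect to $m^2$ is bounded. For $H\in[vt,vt+2\pi/Q]$ we have

$$
\langle e^{-\sigma\ell}\rangle\asymp e^{-2t}e^{P(\sigma)t}.\tag{7}
$$

Since $P(\mu)=0$, the repulsion also costs at most $Ce^{-2t}$. With $\bar s=\bar u-g_SH/g$, the layering term has average

$$
\langle Y\rangle=Ae^{-\kappa H}\,{\rm Re}\,[e^{iQH}S(\bar s)],\qquad 
S(\bar s)=\sum_na_ne^{(g\kappa^2-\eta_n)t/2}\,e^{i(nG\bar s+\theta_n-g\kappa q_nt)}.\tag{8}
$$

The maximum of $|S|$ is at least the modulus of each of its Fourier coefficients. Choose $\bar s$ at this maximum, and then choose $H$ to make the phase in (8) attractive. This gives

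$$
F(\tau)\le\tau(vt+C)+e^{-2t}\big[C-c|A|e^{\rho_1t}\big],\tag{9}
$$

where the last term is omitted if $\kappa>\mu$. In particular, $\Delta\gamma\ge0$ always. Taking $e^{-2t}=\tau$ gives, for small $\tau$,

$$
F(\tau)\le\tfrac v2\,\tau\ln(1/\tau)+C\tau.\tag{10}
$$

Now let $2\kappa<\mu$. To capture the second-order attraction, we integrate out the even sublattice exactly. Given the odd sites, the fields at an even site equal their neighbor averages plus independent Gaussians $\zeta,\zeta'$ of variances $\pi g/2$ and $\pi g_u/2$. Writing $E$ for the average over $\zeta,\zeta'$, each even site leaves the potential

$$
U_e(\ell,u)=-\ln E\,e^{-U(\ell+\zeta,\,u+\zeta')},
$$

evaluated at the neighbor averages.

The variable $Y=Y(\ell+\zeta,u+\zeta')$ equals $Ae^{-\kappa\ell}$ times $e^{-\kappa\zeta}\sum_na_n\cos(q_n\zeta+nG\zeta'+\vartheta_n)$, with phases $\vartheta_n$ depending on $\ell,u$. This last function is nonconstant for every choice of phases, because $Q>0$ makes the frequencies $\pm(q_n,nG)$ distinct. By continuity on the compact set of phases, there is $c_1>0$ such that

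$$
E|Y-EY|\ge4\iota,\qquad \iota:=c_1|A|e^{-\kappa\ell}.
$$

Let $W=-\frac12[{\rm sgn}(Y-EY)-E\,{\rm sgn}(Y-EY)]$. Then $EW=0$, $|W|\le1$ and $E[WY]\le-2\iota$.

If $\iota\le1$, use the trial density $1+\iota W$, whose relative entropy is at most $\iota^2$. If $\iota>1$, use Jensen's inequality together with $\iota^2\le\iota^{\mu/\kappa}\le Ce^{-\mu\ell}$. In both cases,

$$
U_e\le EY+Ce^{-\mu\ell}+\tau(\ell+C)-c_1^2A^2e^{-2\kappa\ell}.\tag{11}
$$

Apply the Gibbs–Bogoliubov inequality to the odd sites, using the marginal of the previous trial state. Taking a marginal cannot increase the relative entropy. Neighbor averaging multiplies the mode variances by $(1-\omega_k/4)^2$, so it changes $t$ by $O(1)$ and preserves (7). The terms linear in $Y$ from the two sublattices add up to an expression of the form $e^{-\kappa H}{\rm Re}[e^{iQH}\tilde S(\bar s)]$, which we make nonpositive by the choice of $H$. Therefore

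$$
F(\tau)\le\tau(vt+C)+e^{-2t}\big[C-cA^2e^{P(2\kappa)t}\big],\tag{12}
$$

with $P(2\kappa)>0$.

Under the hypotheses of (i), the bracket in (9) or (12) is negative for large $t$. Letting $\tau\to0$ proves $\Delta\gamma>0$. Choosing $t$ so that the negative term equals $-2C$ gives $\Delta\gamma\ge(c|A|)^{2/\rho}$ for small $|A|$. This is the lower bound in (i) and (iii).

Trial states cannot exclude other binding mechanisms, so we next bound $F$ from below. We use the fact that the local-potential form of the exact renormalization equation [9] gives a one-sided bound on the lattice model. The estimate is a differential version of Gaussian decoupling [10]. Write $\mathcal D=\frac g2\partial_\ell^2+\frac{g_u}2\partial_u^2$.

**Lemma 1.** *There is an absolute constant $K$ with the following property. Let $w(t,\ell,u)$, $0\le t\le t_*$, be continuous and bounded below, with bounded spatial gradient. Suppose that $w(0)\le V$ and that, in the sense of distributions,*

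$$
\partial_tw\le\mathcal Dw+2w-\tfrac K2\big(gw_\ell^2+g_uw_u^2\big).\tag{13}
$$

*Then, for $L\ge L_0(t_*)$ and all $\bar\ell$,*

$$
\mathcal Z(\bar\ell)\le\sup\,\exp\Big[-e^{-2t_*}\sum_xw(t_*,\ell_x,u_x)\Big],
$$

*where the supremum runs over configurations of mean thickness $\bar\ell$.*

*Proof.* Let $\Delta$ be the lattice Laplacian, $\Pi$ the projection onto zero-mean fields, and $R(r)$ the diagonal entry of $\Pi e^{r\Delta}$. The free covariance of $\ell-\bar\ell$ is

$$
2\pi g\int_0^\infty\Pi e^{r\Delta}dr=g\int\Gamma_t\,dt,\qquad t=2\pi\int_0^rR(r')\,dr',\qquad\Gamma_t=\frac{\Pi e^{r\Delta}}{R(r)},
$$

and similarly for $u$. The matrix $\Gamma_t$ has unit diagonal and norm at most $1/R$.

As $L\to\infty$, $R$ converges uniformly on bounded intervals to the infinite-lattice return probability, which is $1/(4\pi r)+O(r^{-2})$ for large $r$. In that limit $t=\frac12\ln(1+r)+O(1)$. Hence $\|\Gamma_t\|\le Ke^{2t}$ for $t\le t_*$ and $L\ge L_0(t_*)$.

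Mollification preserves (13), by Jensen's inequality for the squares. We may therefore take $w$ smooth and pass to the limit afterwards. Put $\Psi_t=\exp[-e^{-2t}\sum_xw(t,\ell_x,u_x)]$ and

$$
\mathcal L_t=\tfrac12\sum_{x,x'}\Gamma_t(x,x')\big(g\,\partial_{\ell_x}\partial_{\ell_{x'}}+g_u\,\partial_{u_x}\partial_{u_{x'}}\big).
$$

The norm bound and (13) give

$$
\frac{\mathcal L_t\Psi_t}{\Psi_t}\le-e^{-2t}\sum_x\Big[\mathcal Dw-\tfrac K2\big(gw_\ell^2+g_uw_u^2\big)\Big]\le\frac{\partial_t\Psi_t}{\Psi_t}.
$$

Thus $\Psi_t$ is a bounded supersolution of the heat equation generated by $\mathcal L_t$. By Itô's formula, the average of $\Psi_0\ge e^{-\sum V}$ over the scales $t\le t_*$ is at most $\Psi_{t_*}$. The remaining scales form an independent Gaussian field with zero spatial mean, and averaging over them proves the lemma. ∎

Substitute $w=-K^{-1}\ln(1-z)$, where $z$ now denotes a function of $(t,\ell,u)$. Then (13) becomes $\partial_tz\le\mathcal Dz-2(1-z)\ln(1-z)$. Since $-\ln(1-z)\ge z$, it suffices that

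$$
\mathcal Az+2z^2\le0,\qquad\mathcal A:=\partial_t-\mathcal D-2.\tag{14}
$$

This is the subsolution condition for the Fisher–KPP equation, which is familiar from hierarchical models [11]. Here $z$ may change sign.

In the moving coordinate $y=\ell-vt$ we have $\mathcal Ae^{-\sigma y}=-P(\sigma)e^{-\sigma y}$. We take $z=0$ for $y\le0$. The resulting kink has the sign allowed by (14) provided $\partial_yz\ge0$ at $y=0^+$.

For $K|Y|\le\frac12$, the inequality $e^{-KY}\le1-KY+K^2Y^2$ shows that $w(0)\le V$ follows from

$$
z(0)\le be^{-\lambda y}+KY-K^2Y^2\quad(y\ge0),\qquad b=\tfrac12(1-e^{-KB}).\tag{15}
$$

The next lemma supplies a repulsive front with enough slack to absorb the errors caused by layering. Let $j(t)=1$ if $\lambda<2/\sqrt g$, and $j(t)=(1+t)^{-3}$ otherwise. The construction in the second case follows the Dirichlet-kernel method of Ref. [12].

**Lemma 2.** *Let $\mu<\nu<2\mu$, with also $\nu<4/(g\mu)$ if $\lambda<2/\sqrt g$. For small $\epsilon>0$ there is a function $f(t,y)$ on $t,y\ge0$, with $|f|\le\frac14$ and with gradient bounded on bounded time intervals, such that $f(t,0)=0$, $\partial_yf(t,0)\ge0$, and*

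$$
f(0,y)\le be^{-\lambda y}-\epsilon^2e^{-\nu y},\qquad\mathcal Af+6f^2\le-\epsilon^2j(t)e^{-\nu y}.\tag{16}
$$

*Proof.* If $\lambda<2/\sqrt g$, then $\mu=\lambda$ and $P(\nu)<0$. Take $f=\epsilon(e^{-\mu y}-e^{-\nu y})$. Then $\mathcal Af=-\epsilon|P(\nu)|e^{-\nu y}$ and $f^2\le\epsilon^2e^{-\nu y}$, which proves the claims.

Otherwise $v=g\mu$, and $\mathcal A(e^{-\mu y}p)=e^{-\mu y}(\partial_tp-\frac g2\partial_y^2p)$, with the time derivative on the right taken at fixed $y$. Put $\beta=\nu-\mu$ and

$$
f=e^{-\mu y}(\epsilon p_0-D\epsilon^2p_1),\qquad p_0=y(1+t)^{-3/2}e^{-y^2/[2g(1+t)]}.
$$

The function $p_0$ solves the heat equation. Let $p_1$ solve it with source $j(t)e^{-\beta y}$, initial value $ye^{-\beta y}$, and $p_1(t,0)=0$.

The half-line Dirichlet semigroup $S_t$ has kernel at most $Cyy't^{-3/2}$. It also satisfies $S_ty=y$ and $S_t1\le Cyt^{-1/2}$. Duhamel's formula therefore gives

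$$
0\le p_1\le Cy(1+t)^{-3/2}+Cy\int_0^tj(t-r)\min(r^{-1/2},r^{-3/2})\,dr\le Cy(1+t)^{-3/2}.
$$

Fix $D=1+24\sup_{y\ge0}y^2e^{-(2\mu-\nu)y}$. For small $\epsilon$, it follows that $\partial_yf(t,0)\ge0$ and $|f|\le2\epsilon y(1+t)^{-3/2}e^{-\mu y}$. Hence $6f^2\le(D-1)\epsilon^2je^{-\nu y}$, while $\mathcal Af=-D\epsilon^2je^{-\nu y}$. This is the second inequality in (16).

For the first inequality, when $y\ge1$ we use the Gaussian decay of $p_0(0,y)$ and $Dy\ge1$. When $y\le1$ it suffices that $\epsilon+\epsilon^2\le be^{-\lambda}$. ∎

We now add the layering. Let $O$ solve $\mathcal AO=0$ with $O(0)=KY$. Explicitly,

$$
O=KA\,{\rm Re}\sum_na_n\exp\Big\{(iq_n-\kappa)\ell+inGu+i\theta_n+\big[2+\tfrac g2(iq_n-\kappa)^2-\tfrac{g_u}2n^2G^2\big]t\Big\}.
$$

By (3) and (4), $|O|+|\nabla O|\le C|A|e^{\rho_1t}e^{-\kappa y}$.

Let $\chi(y)\in[0,1]$ be smooth, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. For $y\ge0$ set

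$$
z=f+\chi\,(O-M),
$$

where the correction $M$ and an amplitude $\alpha(t)$ are chosen as follows.

- **(a)** If $\kappa>\mu$, replace $O$ by zero, put $M=\alpha=0$, and take $\nu\le\kappa$.
- **(b)** If $\mu/2<\kappa\le\mu$, put $M=0$ and $\alpha=|A|e^{\rho_1t}$, and take $\nu\le2\kappa$.
- **(c)** If $2\kappa\le\mu$, fix any $\rho'>\max\{\rho_1,P(2\kappa)/2\}$. Put $\alpha=|A|e^{\rho't}$ and $M=D'\alpha^2e^{-2\kappa y}$, with $D'$ a large constant.

While $\alpha$ is small, $|z|\le\frac12$ and

$$
\mathcal Az+2z^2\le(\mathcal Af+6f^2)+\chi\,(6O^2+6M^2-\mathcal AM)+C\alpha\,\mathbf 1_{1\le y\le2}.\tag{17}
$$

The last term collects the derivatives of $\chi$. The middle term vanishes in (a), and in (b) it is at most $C\alpha e^{-\nu y}$. In (c) we have $\mathcal AM=[2\rho'-P(2\kappa)]M$. Half of this absorbs $6O^2$ when $D'$ is large, and the other half absorbs $6M^2$ when $\alpha$ is small. In every case, the right side of (17) is at most $[C\alpha(t)-\epsilon^2j(t)]e^{-\nu y}$.

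At $t=0$, the right side of (15) exceeds $z(0)$ by at least $(\epsilon^2-C|A|)e^{-\nu y}$. In (c) this uses $M(0)\ge K^2Y^2$, which holds for large $D'$.

Fix $\epsilon$. Conditions (14) and (15) then hold whenever

$$
|A|\le c\qquad\text{and}\qquad\alpha(t)\le c\,j(t)\quad\text{for }0\le t\le t_*.\tag{18}
$$

Since $|z|\le\frac12$ implies $w\ge-1/K$, Lemma 1 gives

$$
\mathcal Z(\bar\ell)\le\exp(Ne^{-2t_*}/K)\quad\text{for all }\bar\ell,\qquad\text{hence}\qquad\Delta\gamma\le e^{-2t_*}/K.\tag{19}
$$

Under the hypotheses of (i), condition (18) allows $t_*=[1-o(1)]\ln(1/|A|)/\rho'$, where $\rho'=\rho$ in (b) and $\rho'$ is arbitrarily close to $\rho$ in (c). This proves (5).

Under the hypotheses of (ii), we are in case (a), or in case (b) with $\rho_1<0$. For small $|A|$, (18) holds for every $t_*$, so $\Delta\gamma=0$.

In (iii) we are in case (b) with $j=1$, and all constants used are uniform in $a$. We may take any $t_*$ if $\rho_1\le0$, and $t_*=\ln(c/|A|)/\rho_1$ otherwise. This proves (iii).

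Only the growth law in (ii) remains. Consider first $A=0$, and fix $0<v'<v$. By (4), $P\ge0$ on $[0,\lambda]$, so

$$
p_*=\min_{0\le\sigma\le\lambda}[P(\sigma)+(v-v')\sigma]>0.
$$

Define $\phi$ by $\phi(0)=1$ and $\phi'=-\sigma\phi$, where $\sigma(y)=\lambda$ for $y\ge0$ and $\sigma'=\min(p_*/g,\sigma^2)$ for $y<0$. Then $0<\sigma\le\lambda$ and $\phi''=(\sigma^2-\sigma')\phi\ge0$. Also $\phi$ is affine for large negative $y$, so $\phi'$ is bounded. Consequently

$$
\tfrac g2\phi''+v'\phi'+2\phi\ge\tfrac12p_*\phi,\qquad\phi'^2\le C\phi .
$$

For small $\epsilon$, the function $w=\epsilon\phi(\ell-v't)$ therefore satisfies the hypotheses of Lemma 1. Convexity of $\phi$ gives $\mathcal Z^{(0)}(\bar\ell)\le\exp(-\epsilon Ne^{-2t_*})$ for $\bar\ell\le v't_*$, where the superscript indicates the amplitude.

For small nonzero $A$, the Cauchy–Schwarz inequality gives $\mathcal Z^{(A)}\le[\mathcal Z^{(2A)}\mathcal Z^{(0)}]^{1/2}$, and (19) gives $\mathcal Z^{(2A)}\le e^{o(N)}$ uniformly in $\bar\ell$. Take $t_*=(\frac12-\delta)\ln(1/\tau)$ with any small $\delta>0$. The range $\bar\ell\le v't_*$ contributes at most $\exp[-\frac12\epsilon N\tau^{1-2\delta}+o(N)]$ to $\mathcal Z_\tau$. For small $\tau$, this is exponentially smaller than the total guaranteed by (10). By (19), the same is true of the range $\bar\ell\ge\frac v2\ln(1/\tau)+C+1$, with $C$ as in (10). Since $v'$ and $\delta$ were arbitrary, the theorem is proved. ∎

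The theorem shows where the tuning mechanism of Ref. [4] operates. For weak layering, the interplanar spacing can change SM into NM only in the window between $\kappa=\mu/2$ and $\kappa=\mu$. Inside it, NM occurs when

$$
g_S\min_{n\in I}(Q-nG)^2<2P(\kappa)-g_VQ^2,\tag{20}
$$

and SM occurs when the inequality is reversed. In this window $P(\kappa)<P(\mu/2)=1-g\mu^2/8$. Thus (20) requires

$$
\frac{k_BT_mQ^2}{4\pi\gamma_{\rm LV}}<1,\tag{21}
$$

a condition on the liquid alone. For $2\kappa<\mu$, every face is non-melting. There, by (5), the second-order attraction also sets the binding exponent whenever $\eta+g\kappa^2>2$.

For Au, Ref. [4] gives $T_m=1336$ K, $\gamma_{\rm LV}=71$ meV/Å$^2$ and $2\pi/Q=2.30\pm0.05$ Å. The left side of (21) is then $0.96\pm0.04$. The detunings $|Q-G|$ are about $0.10$ Å$^{-1}$ for Au(111) and $1.57$ Å$^{-1}$ for Au(110). The (110) face violates (20) for any rough SL interface no stiffer than the liquid surface. Gold lies so near the limit (21) that we do not claim the weak-layering criterion alone explains the NM of Au(111). A finite amplitude can bind the interfaces even in the parameter range of (ii).

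These results are exact for the model (1)–(2), which has limitations. It treats the SL interface as either rough and Gaussian or flat, without an explicit lattice pinning term. It omits dispersion forces, which control very thick films [1]. It also takes $Be^{-\lambda\ell}$ to be the only non-oscillating term, and a microscopic repulsion of order $e^{-2\kappa\ell}$ would compete with the induced attraction.

In summary, we have replaced the qualitative rule that tuning favors NM by a proved criterion, with a threshold detuning and the exact exponent of the binding energy. The criterion confirms the rule within one window of layering decay lengths. For more slowly decaying layering, capillary waves erase the oscillation but leave an attraction that prevents SM at any detuning. The liquid parameters $Q$ and $\kappa$ that enter the criterion are accessible to X-ray measurements of surface layering [13].
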